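\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\la{\langle}
\def\ra{\rangle}
\def\p{\partial}
\def\e{\varepsilon}
\def\ot{\otimes}
\def\ad{\operatorname{ad}}
\def\GK{\operatorname{GKdim}}
\def\rk{\operatorname{rank}}
\def\supp{\operatorname{supp}}
\def\Ann{\operatorname{Ann}}
\def\NN{\mathcal N}
\def\TT{\mathcal T}
\def\EE{\mathcal E}
\def\XX{\mathcal X}
\def\fa{\mathfrak a}
\def\fb{\mathfrak b}
\def\fd{\mathfrak d}
\def\fl{\mathfrak l}
\def\fm{\mathfrak m}
\def\fp{\mathfrak p}
\def\fq{\mathfrak q}
\def\fr{\mathfrak r}
\def\qed{\hfill$\Box$\par\medskip}
\def\sect#1{\vskip 12pt\centerline{\bf #1}\par\medskip}
\begin{document}

\centerline{\bf SIMPLE MODULES OF FINITE GROWTH}
\centerline{\bf OVER LIE ALGEBRAS OF WEYL TYPE}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small {\bf Abstract.} Let $R$ be a central simple algebra of Weyl type over a field of characteristic $0$, and let $L$ be $R$ with the commutator bracket. Examples are all simple algebras $A[D]$, the algebras of differential operators on smooth affine varieties, and their tensor products with arbitrary central simple algebras. We prove that (a) the simple $L$-modules of finite Gelfand--Kirillov dimension correspond bijectively, with the dimension preserved, to the simple modules of finite Gelfand--Kirillov dimension over the associative algebras $(R^{\ot p}\ot (R^{\rm op})^{\ot q})\rtimes(S_p\times S_q)$, $p,q\ge0$; (b) a Lie homomorphism from $L$ to a domain of finite Gelfand--Kirillov dimension is determined, up to an isomorphism of the subalgebra generated by its image, by a pair $(p,q)$. No grading, weight decomposition or finite generation is assumed.}

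\sect{\S1 Introduction}

Lie algebras of Weyl type are Lie algebras of generalized differential operators. We begin with the definitions. Let $F$ be a field of characteristic $0$, let $R$ be a simple associative algebra with identity and with center $F$, and let $A\ne F$ be a commutative subalgebra containing $1$. Put
$$\NN=\{\p\in R\mid[\p,A]\subset A\},$$
and write $\p(f)=[\p,f]$ for $\p\in\NN$, $f\in A$. We say that $R$ is {\it of Weyl type} if $A$ can be chosen so that

(W1) for each $r\in R$ there is $n$ with $(\ad A)^{n+1}r=0$;

(W2) $A$ has no nontrivial $\NN$-stable ideals, and $\{f\in A\mid\NN(f)=0\}=F$.

\noindent The least $n$ in (W1) is the {\it order} of $r$. The basic example is the algebra $A[D]$ generated by a $D$-simple commutative algebra $A$ and a nonzero space $D$ of commuting derivations, regarded as an algebra over its field of constants ([SZZ, Lemma 2.1 and Theorem 2.2]). Another is the algebra of differential operators on a smooth, geometrically irreducible affine variety of positive dimension. If $R$ is of Weyl type, so are $R^{\rm op}$ and $S\ot R$ for every central simple algebra $S$, of any dimension.

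Let $L$ be $R$ with the commutator bracket, and let $U=U(L)$ be its enveloping algebra. The image of $r\in L$ in $U$ is written $\la r\ra$; note that $\la1\ra\ne1$. For a module $M$ over an associative algebra, the {\it Gelfand--Kirillov dimension} is
$$\GK M=\sup_{V,m}\ \limsup_{n\to\infty}\frac{\log\dim V^nm}{\log n},$$
where $m\in M$ and $V$ runs over the finite dimensional subspaces of the algebra containing $1$. For $L$-modules the algebra is $U$. We say that $M$ has {\it finite growth} if $\GK M<\infty$.

For $p,q\ge0$ set
$$P_{p,q}=R^{\ot p}\ot(R^{\rm op})^{\ot q},\qquad \TT_{p,q}=P_{p,q}\rtimes(S_p\times S_q),$$
and let $r^{(i)}$ denote $r$ placed in the $i$-th factor. There is an algebra homomorphism
$$\pi_{p,q}:U\to P_{p,q},\qquad\la r\ra\mapsto\sum_{i\le p}r^{(i)}-\sum_{i>p}r^{(i)}.\eqno(1.1)$$
Denote its kernel by $I_{p,q}$ and its image by $C_{p,q}$.

The algebras $A[D]$ and the simple Lie algebras obtained from them were studied in [SZ, Z], and their color versions in [SZZ]. Classifications of their Lie modules have been obtained under conditions on the action of a Cartan subalgebra. Kac and Radul [KR] described the quasifinite highest weight modules for differential operators on the circle. Su [Su] classified the simple quasifinite modules when $A$ is a group algebra and $D$ consists of degree operators. He found that the nontrivial uniformly bounded ones are modules of the associative algebra or their twists. Modules which are free of rank one over the Cartan subalgebra were treated in [DGLX]. Lie {\it isomorphisms} of prime rings were determined by Bre\v sar [Br], answering a question of Herstein. Ideals of enveloping algebras were studied for ${\rm sl}(\infty)$ in [PP] and for affine Lie algebras in [BS].

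In this paper we show that the maps (1.1) account for all simple modules of finite growth, for every $R$ of Weyl type. Each simple $\TT_{p,q}$-module $N$ gives a simple $L$-module $N^\natural$, a subquotient of the space of $S_p\times S_q$-invariants of $N$ (see Theorem 2.4). Then, (a) every simple $L$-module of finite growth is isomorphic to $N^\natural$ for a unique $(p,q)$ and a unique $N$ (see Theorem 4.7); (b) every Lie homomorphism from $L$ to a domain of finite Gelfand--Kirillov dimension is $\pi_{p,q}$ followed by an embedding of $C_{p,q}$ (see Theorem 4.8). Positive characteristic and nontrivial colors are not treated.

Several ideas in the proof have earlier sources. Lemma 2.2 is a version of the fact that bisymmetric multiples of the resultant are supersymmetric (cf.\ [St]). The dimension count in Theorem 3.1 follows Joseph's proof of Bernstein's inequality (see [KL, Chapter 8]) and Bavula's filter dimension [B]. The plan of first finding explicit elements of $U$ which kill a small module was used for vector fields by Billig and Futorny [BF].

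\sect{\S2 Tensor modules over Lie algebras of Weyl type}

Throughout, $R$ and $A$ satisfy (W1) and (W2). Since $\NN$ is a left $A$-module, the span of $\NN(A)$ is a nonzero $\NN$-stable ideal of $A$. So we can fix $\p_s\in\NN$ and $a_s\in A$, $1\le s\le\ell$, with
$$b_1+\cdots+b_\ell=1,\qquad b_s=\p_s(a_s).\eqno(2.1)$$
For $\e\in F^k$ and $f\in A$, let $z_\e(f)$ be the operator $\sum_m\e_m\ad f^{(m)}$ on $R^{\ot k}$. All these operators commute. We shall use the following fact ([D, 3.3.2]): in characteristic $0$, the largest ideal which is contained in a given prime ideal and is stable under a given set of derivations is prime.

\medskip
{\bf Lemma 2.1}. {\it Let $n=p+q$.

i) $A^{\ot n}$ is a domain, and has no nontrivial ideal stable under all $\p^{(i)}$, $\p\in\NN$. For any field extension $Z$ of $F$, the pair $(Z\ot R,Z\ot A)$ satisfies (W1) and (W2) over $Z$.

ii) Nonzero elements of $A^{\ot n}$ are not zero divisors in $P_{p,q}$, and $\TT_{p,q}$ is simple.

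iii) If $\e\ne0$, then $\sum_sz_\e(a_s)R^{\ot k}=R^{\ot k}$.}

{\it Proof}. i) By (W2), $A$ is a simple module, with endomorphism ring $F$, over the algebra generated by $\NN$ and the multiplications. By the density theorem, tensor products and scalar extensions of such modules are again of this kind. The fact just recalled then shows that $0$ is a prime ideal of $A^{\ot n}$. In particular $A$ is infinite dimensional, since it is a domain with a nonzero derivation.

ii) The algebra $P_{p,q}$ is simple. For $0\ne x\in A^{\ot n}$ the operator $\ad x$ lowers the total order. Hence the elements killed on the left by a power of $x$ form a two-sided ideal. It does not contain $1$, so it is zero. The same holds on the right.

Suppose a permutation sending $i$ to $l\ne i$ is conjugation by a unit $w$, so that $wr^{(i)}=r^{(l)}w$ for all $r$. Write $w=\sum x_\alpha\ot y_\alpha$, with $x_\alpha$ in the $i$-th factor and the $y_\alpha$ linearly independent. Then the $x_\alpha$ span a nonzero finite dimensional one-sided ideal of $R$, which is impossible. So $S_p\times S_q$ acts by outer automorphisms, and the skew group algebra is simple ([Mo, Theorem 2.3]).

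iii) Filter $R^{\ot k}$ by total order. In the associated graded algebra $A^{\ot k}$ is central, and $z_\e(a_s)$ induces an $A^{\ot k}$-linear derivation $\delta$ of degree $-1$. Take $m$ with $\e_m\ne0$. Let $\xi$ be the symbol of $-\e_m^{-1}\p_s^{(m)}$ and let $b=b_s^{(m)}$, so that $\delta\xi=b$. For $y$ of degree $d$,
$$\delta\Big(\sum_{i=0}^d\frac{(-1)^i}{(i+1)!}\,b^{d-i}\xi^{i+1}\delta^iy\Big)=b^{d+1}y.$$
By (2.1) the elements $b_s^{d+1}$ generate the unit ideal of $A$. So the assertion holds for the graded algebra, and follows for $R^{\ot k}$ by induction on the order. \qed

In the rest of this section we fix $p,q$, put $n=p+q$ and $G=S_p\times S_q$, and omit the subscripts $p,q$. Let $T=P^G$ and $\Lambda=(A^{\ot n})^G$. Then $C\subset T$. For $h\in A$ put $h^+=\sum_{i\le p}h^{(i)}$ and $h^-=\sum_{i>p}h^{(i)}$. These power sums generate $\Lambda$. The subalgebra $U(A)$ of $U$ is the symmetric algebra of the vector space $A$. For $f,g\in A^k$ set
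$$H(f,g)=\det(\la f_ig_l\ra)_{1\le i,l\le k}\in U(A).$$
Then $\pi(H(f,g))=0$ for $k>n$, while for $k=n$,
$$\pi(H(f,g))=(-1)^q\det(f_i^{(m)})\det(g_l^{(m)}).\eqno(2.2)$$
Let $\fd$ be the ideal of $\pi(U(A))$ generated by the elements (2.2). It is nonzero by Lemma 2.1 i).

\medskip
{\bf Lemma 2.2}. {\it $\fd$ is an ideal of $\Lambda$.}

{\it Proof}. It is stable under multiplication by $h^+-h^-=\pi\la h\ra$. The product of $h^++h^-$ and $\det(f_i^{(m)})$ is the sum of the $n$ determinants obtained by replacing one $f_i$ by $hf_i$. So $\fd$ is also stable under $h^++h^-$. \qed

{\bf Lemma 2.3}. {\it $\fd T\fd\subset C$.}

{\it Proof}. Let $T'=\{t\in T\mid\fd t\fd\subset C\}$. By Lemma 2.2 it is a $\Lambda$-bimodule, and it contains $C$. For $S\subset\{1,\dots,k\}$ define $\mu_S:R^{\ot k}\to T$ by
$$\mu_S(r_1\ot\cdots\ot r_k)=\sum r_1^{(i_1)}\cdots r_k^{(i_k)},$$
summed over distinct $i_1,\dots,i_k$ such that $i_m\le p$ exactly when $m\in S$. The images of these maps span $T$. We prove by induction on $k$ that they lie in $T'$, the case $k=0$ being clear.

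Expand $\pi(\la r_1\ra\cdots\la r_k\ra)$. The terms with a repeated index add up to an element of $T'$ by induction. Hence
$$\sum_S(-1)^{k-|S|}\mu_S(x)\in T',\qquad\forall\,x\in R^{\ot k}.\eqno(2.3)$$
Write $z_S$ for $z_\e$ when $\e$ is the characteristic function of $S$. Then $[f^+,\mu_S(x)]=\mu_S(z_S(f)x)$. Take the commutator of $f^+$ with (2.3), and subtract (2.3) for $z_{S'}(f)x$. This inserts the operator $z_S(f)-z_{S'}(f)$ in the term $S$, and removes the term $S'$. Doing this in turn for all $S'$ other than a fixed $S$, we obtain
$$\mu_S\Big(\prod_{S'\ne S}\big(z_S(f_{S'})-z_{S'}(f_{S'})\big)x\Big)\in T'$$
for all $f_{S'}\in A$ and $x\in R^{\ot k}$. By Lemma 2.1 iii), the arguments of $\mu_S$ here span $R^{\ot k}$. \qed

Let $e=|G|^{-1}\sum_{\sigma\in G}\sigma$, and identify $T$ with $e\TT e$ by $t\mapsto te$. For a $\TT$-module $N$, the space $eN$ of invariants is then an $L$-module. Fix $0\ne c\in\fd$ and put
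$$\fr=Cc\TT,\qquad\fl=\TT cC,\qquad\fm=\fr\fl .$$
By Lemma 2.3, $\fm$ is an ideal of $C$, and it contains $c^2\ne0$. Since $\TT$ is simple, $\fl\fr=\TT$, and we can write $1=\sum_{i=1}^\nu x_ic^2y_i$ with $x_i,y_i\in\TT$. Define
$$\Phi(t)=(cy_itx_lc)_{i,l}\in M_\nu(C),\qquad\iota(v)=(cy_iv)_i\in(eN)^\nu$$
for $t\in\TT$, $v\in N$. Then
$$\Phi(tt')=\Phi(t)\Phi(t'),\qquad\iota(tv)=\Phi(t)\iota(v),\qquad v=\sum_ix_ic\,\iota(v)_i.\eqno(2.4)$$
For a simple $\TT$-module $N$ we define the {\it tensor module}
$$N^\natural=\fr N/\{v\in\fr N\mid\fl v=0\}.$$

{\bf Theorem 2.4}. {\it Every nonzero ideal of $C$ contains $\fm$. The map $N\mapsto N^\natural$ is a bijection from the isomorphism classes of simple $\TT_{p,q}$-modules to those of simple $L$-modules with annihilator $I_{p,q}$, and $\GK N^\natural=\GK N$.}

{\it Proof}. Let $\fb\ne0$ be an ideal of $C$. Then $c\fb c\ne0$ by Lemma 2.1 ii), so $\fl\fb\fr=\TT$ and $\fb\supset\fr(\fl\fb\fr)\fl=\fm$. Thus a simple $C$-module is faithful if and only if $\fm$ does not kill it.

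The rest is the usual argument for a Morita context. Let $N$ be simple. Since $\fl\fr N=N$, we have $N^\natural\ne0$. If $v\in\fr N$ and $\fl v\ne0$, then $\fl v=N$ and $\fm v=\fr N$. So $N^\natural$ is simple and faithful. By (2.4), $\iota$ induces an injection $N\to(N^\natural)^\nu$ which intertwines $t$ and $\Phi(t)$. This gives $\GK N\le\GK N^\natural$, and the reverse inequality is clear.

Conversely, let $M$ be a faithful simple $C$-module and put $N=\fl\ot_CM$. Define $\beta:\fr\times N\to M$ by $\beta(x,y\ot m)=(xy)m$. Its values span $\fm M=M$, so $N\ne0$. We have $yxv=y\ot\beta(x,v)$ for $y\in\fl$, $x\in\fr$, $v\in N$. Hence a nonzero submodule $N'=\fl\fr N'$ satisfies $\beta(\fr,N')=M$, and so $N'=N$. Thus $N$ is simple. From
$$\fm\sum_k\beta(x_k,v_k)=\beta\Big(\fr,\ \fl\sum_kx_kv_k\Big)\qquad(x_k\in\fr,\ v_k\in N)$$
we see that $\sum x_kv_k\mapsto\sum\beta(x_k,v_k)$ is well defined and induces $N^\natural\cong M$. Finally, for any simple $N$, multiplication $\fl\ot_CN^\natural\to N$ is a nonzero map of simple modules. So $N^\natural$ determines $N$. \qed

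The ideal $\fm$ kills both $eN/\fr N$ and $\{v\in\fr N\mid\fl v=0\}$. Thus $N^\natural$ is the only simple subquotient of $eN$ which is faithful over $C$, and it does not depend on $c$.

\sect{\S3 Annihilators of modules of finite growth}

In this section we show that finite growth forces explicit elements of $U(A)$ to act as zero. Let $\mu:R^{\ot j}\to U$ be given by $\mu(r_1\ot\cdots\ot r_j)=\la r_1\ra\cdots\la r_j\ra$. For $\p\in\NN$ and $a\in A$ put
$$w(\p,a)=\prod_{i=1}^j\big(\p(a)^{(i)}\big)^2\prod_{i<l}\big(a^{(i)}-a^{(l)}\big)^8\in A^{\ot j}.$$

{\bf Theorem 3.1}. {\it Let $M$ be an $L$-module, and let $j$ be an integer with $j>2\GK M$. Then $\mu(h\,w(\p,a))M=0$ for all $h\in A^{\ot j}$, $\p\in\NN$ and $a\in A$.}

{\it Proof}. We may assume $a\notin F$. Use Section 2 with $p=q=j$ and $c=\pi(H(f,f))$, where $f=(1,a,\dots,a^{2j-1})$. Up to sign, $c$ is the square of the Vandermonde determinant of $a^{(1)},\dots,a^{(2j)}$, so $c\ne0$.

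The algebra $N=R^{\ot j}\rtimes S_j$, as a bimodule over itself, is a $\TT$-module generated by $1$. We identify $eN$ with the space of symmetric tensors in $R^{\ot j}$. The adjoint action of $u\in U$ satisfies $\ad(u)\mu(\tau)=\mu(\pi(u)\tau)$ for $\tau\in eN$. Applying $\mu$ to the entries of $\iota$ gives a linear map $\kappa:N\to U^\nu$ with
$$\kappa(tv)=\Phi(t)\kappa(v),\eqno(3.1)$$
where the entries of $\Phi(t)$ are lifted to $U$ and act by the adjoint action.

We claim that the entries of $\kappa(1)$ kill every $m\in M$. Let $\Sigma\subset\TT$ be the finite set consisting of the left multiplications by $\p_s^{(i)}$ and $b_s^{(i)}$ and of the operators $-\ad a_s^{(i)}$. Choose a finite dimensional subspace $V\subset U$ containing $1$ and the entries of $\kappa(1)$, so large that for $t\in\Sigma$ each entry of $\Phi(t)$ acts in the form $y\mapsto\sum uyu'$ with $u,u'\in V$. By (3.1), for $t\in\Sigma$,
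$$\kappa(v)V^km=0\ \Longrightarrow\ \kappa(tv)V^{k-1}m=0.\eqno(3.2)$$

Fix indices $s_1,\dots,s_j$. For $\alpha\in\{0,\dots,n\}^j$ put $\p^\alpha=\p_{s_1}^{\alpha_1}\ot\cdots\ot\p_{s_j}^{\alpha_j}$. The entries of $\kappa(\p^\alpha)$ lie in $V^{2jn+1}$. Let $k=(\ell+1)jn$. Since $j>2\GK M$, for all large $n$ we have
$$\nu\dim{\rm Hom}(V^km,\,V^{k+2jn+1}m)<(n+1)^j.$$
So there are $\lambda_\alpha\in F$, not all zero, such that $v=\sum\lambda_\alpha\p^\alpha$ satisfies $\kappa(v)V^km=0$. Choose $\alpha$ with $\lambda_\alpha\ne0$ and $\sum\alpha_i$ maximal. Then
$$\prod_i\big(-\ad a_{s_i}^{(i)}\big)^{\alpha_i}v=\lambda_\alpha\,\alpha_1!\cdots\alpha_j!\ b_{s_1}^{\alpha_1}\ot\cdots\ot b_{s_j}^{\alpha_j}.$$
Thus $jn$ elements of $\Sigma$ take $v$ to a nonzero multiple of $b_{s_1}^n\ot\cdots\ot b_{s_j}^n$. By (3.2),
$$\kappa(b_{s_1}^n\ot\cdots\ot b_{s_j}^n)\,V^{\ell jn}m=0 .$$
For large $n$ this holds for all $s_1,\dots,s_j$. Each monomial in the expansion of $1=(\sum b_s)^{\ell n}$ is divisible by some $b_s^n$. So at most $\ell jn$ further applications of (3.2) give $\kappa(1)m=0$, as claimed.

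The ideal $\Ann M$ is stable under the adjoint action, and $N=\TT\cdot1$. Hence all entries of all $\kappa(v)$ lie in $\Ann M$. For $\tau\in eN$ we have $c\tau=\sum(cx_ic)\iota(\tau)_i$ with $cx_ic\in C$, so $\mu(c\tau)\in\Ann M$.

Take $\tau=h(\p^2\ot\cdots\ot\p^2)$ with $h\in A^{\ot j}$ symmetric. The factors $(\ad a^{(i)})^2$ of $c$ send $\tau$ to $2^jh\prod_i(\p(a)^{(i)})^2$. On $A^{\ot j}$ the remaining factors of $c$ act as $\pm\prod_{i<l}(a^{(i)}-a^{(l)})^8$. So $c\tau=\pm2^jh\,w(\p,a)$. This proves the theorem for symmetric $h$, and the general case follows because $U(A)$ is commutative. \qed

A {\it weight} is an $F$-linear map $\chi:A\to\Omega$, where $\Omega$ is any algebraically closed field containing $F$. We regard it both as an algebra homomorphism $U(A)\to\Omega$ and as an $\Omega$-linear form on $\Omega\ot A$. Let $A_\chi$ be the quotient of $\Omega\ot A$ by the largest ideal on which $\chi$ vanishes. The {\it rank} of $\chi$ is $\dim_\Omega A_\chi$. Its {\it support} is the set of algebra homomorphisms $z:A\to\Omega$ which factor through $A_\chi$.

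We have $\rk\chi\le n$ if and only if $\chi$ kills all $H(f,g)$ of size $n+1$. So the rank depends only on the kernel of $\chi$ in $U(A)$. If the rank is finite, then $A_\chi$ is a product of local algebras, and $\chi$ is the sum of its local components $\chi_z$, $z\in\supp\chi$. In this case, for an algebra homomorphism $z$ and $0\ne\lambda\in\Omega$,
$$\rk(\chi+\lambda z)-\rk\chi=\begin{cases}\ \ 1&\mbox{if }z\notin\supp\chi,\\-1&\mbox{if }\chi_z=-\lambda z,\\ \ \ 0&\mbox{otherwise.}\end{cases}\eqno(3.3)$$
Indeed, the rank is the dimension of the $\Omega\ot A$-module generated by $\chi$. If $\chi_z$ is not a multiple of $z$, then $z\in(\ker z)\chi_z$, so $\chi_z+\lambda z$ and $\chi_z$ generate the same module. All this applies equally to subalgebras of $A$.

For an ideal $I$ of $U$, let $Y(I)$ be the class of weights vanishing on $I\cap U(A)$. We say that $I$ is {\it $j$-bounded} if each $\chi\in Y(I)$ has fewer than $j$ points in its support.

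\medskip
{\bf Corollary 3.2}. {\it If $j>2\GK M$, then $\Ann M$ is $j$-bounded.}

{\it Proof}. Let $\chi\in Y(\Ann M)$. The form $\chi^{\ot j}(xy)$ is nondegenerate on $A_\chi^{\ot j}$. So Theorem 3.1 shows that every $w(\p,a)$ is zero in $A_\chi^{\ot j}$. Suppose $z_1,\dots,z_j\in\supp\chi$ are distinct. None of the polynomial functions $z_i(\p(a))$ and $z_i(a)-z_l(a)$ of $(\p,a)$ is zero, the former by (2.1). As $F$ is infinite, some $(\p,a)$ is a zero of none of them. Then $z_1\ot\cdots\ot z_j$ does not kill $w(\p,a)$, a contradiction. \qed

\sect{\S4 Simple modules of finite growth}

In this section we first determine the bounded prime ideals, and then deduce the classification.

\medskip
{\bf Theorem 4.1}. {\it Every $j$-bounded prime ideal of $U$ equals $I_{p,q}$ for some $p,q$ with $p+q<j$.}

\medskip
The proof needs five lemmas. In them, $I$ is any proper $j$-bounded ideal, and
$$\fp=I\cap U(A),\qquad J=U\fp U,\qquad Y=Y(I),\qquad\fp_{p,q}=I_{p,q}\cap U(A).$$
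For $k\ge0$ let $[k]=\{1,\dots,k\}$ and
$$\EE_k=U(A)\ot(A\ot A)^{\ot k},\qquad\XX_k=U(A)\ot R^{\ot k}.$$
For $f\in A$, write $f(u_m)$ and $f(v_m)$ for the elements $f\ot1$ and $1\ot f$ of the $m$-th copy of $A\ot A$. They act on the $m$-th factor $R$ by left and right multiplication, and this makes $\XX_k$ an $\EE_k$-module. The operator $z_\e(f)$ is the element $\sum\e_m(f(u_m)-f(v_m))$. Define
$$\mu_k:\XX_k\to U,\qquad y\ot r_1\ot\cdots\ot r_k\mapsto y\la r_1\ra\cdots\la r_k\ra,$$
and put $U_k=\sum_{i\le k}\mu_i(\XX_i)$, $U_{-1}=0$. We consider the ideals
$$\fa_k=\{\theta\in\EE_k\mid\mu_k(\theta\XX_k)\subset J+U_{k-1}\},\qquad\fa'=\{\theta\in\EE_1\mid\mu_1(\theta\XX_1)\subset J\}.$$

For $S\subset[k]$ let $\phi_S:U(A)\to\EE_k$ be the homomorphism given by
$$\phi_S\la f\ra=\la f\ra-\sum_{m\in S}(f(u_m)-f(v_m)).$$
Since $\la r\ra\la f\ra=\la f\ra\la r\ra-\la fr-rf\ra$, we have for $x\in U(A)$
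$$\mu_k\big(\phi_{[i]}(x)(y\ot r_1\ot\cdots\ot r_k)\big)=y\la r_1\ra\cdots\la r_i\ra\,x\,\la r_{i+1}\ra\cdots\la r_k\ra.\eqno(4.1)$$
Permuting the $r_m$ changes $\mu_k$ only by an element of $U_{k-1}$. Hence $\phi_S(\fp)\subset\fa_k$ for all $S$. For $k=1$ no permutation is needed, so $\phi_S(\fp)\subset\fa'$.

A homomorphism $\EE_k\to\Omega$ consists of a weight $\chi$ and algebra homomorphisms $u_m,v_m:A\to\Omega$. We call it a {\it configuration} if
$$\chi_S=\chi-\sum_{m\in S}(u_m-v_m)\in Y,\qquad\forall\,S\subset[k].$$
It is {\it admissible} if, for each nonzero $\e\in\{0,\pm1\}^k$, the form $\sum\e_m(u_m-v_m)$ is nonzero on some $a_s$.

\medskip
{\bf Lemma 4.2}. {\it Let $W\ni1$ be a multiplicative subset of $\EE_k$. If every admissible configuration is a zero of some element of $W$, then $W$ meets $\fa_k$. For $k=1$, it also meets $\fa'$.}

{\it Proof}. Let $\fb$ be the ideal generated by the finitely many products $\prod_\e z_\e(a_{s(\e)})$, where $\e$ runs over $\{0,\pm1\}^k\setminus\{0\}$. By hypothesis, every prime ideal of $W^{-1}(\EE_k/\fa_k)$ contains $\fb$. So $\theta\fb^d\subset\fa_k$ for some $\theta\in W$ and some $d$. By Lemma 2.1 iii), $\fb\XX_k=\XX_k$. Hence $\theta\in\fa_k$. The same argument applies to $\fa'$. \qed

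{\bf Lemma 4.3}. {\it Let $\fq$ be a minimal prime of $U(A)$ over $\fp$. Then $\fq=\fp_{p,q}$ with $p+q<j$, and every weight with kernel $\fq$ has the form
$$z_1+\cdots+z_p-z_{p+1}-\cdots-z_{p+q},\eqno(4.2)$$
where the $z_i$ are distinct algebra homomorphisms.}

{\it Proof}. Let $K$ be the field of fractions of $U(A)/\fq$, let $\Omega$ be its algebraic closure, and let $\chi:A\to\Omega$ be the natural weight. Every weight with kernel $\fq$ is obtained from $\chi$ by an embedding of $\Omega$. The algebra $A_\chi$ is algebraic over $\Omega$, since otherwise the support would become infinite over a larger field.

Let $A_0$ be a finitely generated subalgebra of $A$ containing all $a_s$, and let $\chi^0$ be the restriction of $\chi$ to $A_0$. Then $\chi^0$ has finite rank. By lying over, each point of its support is the restriction of a point of $\supp\chi$. Fix $z\in\supp\chi$. We show that the local component of $\chi^0$ at $z$ is $\pm z$.

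Let $W=\{\theta\in\EE_1\mid\theta(\chi,z,z)\ne0\}$. For $\theta\in\fa'$, let $\bar\theta\in\Omega\ot A$ be obtained by applying $\chi$ to $U(A)$ and multiplying the two copies of $A$. Since $\mu_1(\theta(1\ot f))\in\fp$, we get $\chi(\bar\theta f)=0$ for all $f\in A$. Hence $z(\bar\theta)=0$, that is, $\theta\notin W$.

By Lemma 4.2, there is an admissible configuration $(\chi',u,v)$ whose kernel is contained in that of $(\chi,z,z)$. The kernels of $\chi'$ and $\chi'-u+v$ lie between $\fp$ and $\fq$, so both equal $\fq$. After enlarging $\Omega$ we may therefore assume $\chi'=\chi$, and $\chi^0-u+v$ has the same rank on $A_0$ as $\chi^0$. Also $u\ne v$ on $A_0$. By (3.3), one of the following holds on $A_0$:
$$\chi^0_u=u,\qquad\mbox{or}\quad\chi^0_v=-v,\qquad\mbox{or}\quad u,v\in\supp\chi^0.$$
Points of $\supp\chi^0$ are algebraic over $K$, so their only specializations over $K$ are their conjugates. The third case would make $(u,v)$ conjugate to $(z,z)$ on $A_0$, contrary to $u\ne v$. In the other two cases $z$ is conjugate to $u$ or to $v$ on $A_0$. As $\chi^0$ is defined over $K$, we get $\chi^0_z=\pm z$.

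Thus $\rk\chi^0<j$ for every $A_0$, and so $\rk\chi<j$. Choosing $A_0$ so that $\Omega\ot A_0$ maps onto $A_\chi$, we obtain (4.2).

It remains to identify $\fq$; here $\Omega$ is again the algebraic closure of $K$. For $\p\in\NN$, the derivation $\ad\la\p\ra$ of $U(A)$ preserves $\fp$, hence also the minimal prime $\fq$. It induces a derivation $\delta_\p$ of $\Omega$ with $\delta_\p\chi=\chi\p$. The maps $\delta_\p z_i-z_i\p$ are point derivations at the distinct points $z_i$, and their signed sum is zero. So each of them is zero.

Given $l$, choose $\omega_k\in\Omega$ and $f_k\in A$ so that $\sum_k\omega_kz_i(f_k)$ is $1$ for $i=l$ and $0$ otherwise. The derivation $\delta=\sum\omega_k\delta_{f_k\p}$ satisfies $\delta z_l=z_l\p$ and $\delta z_i=0$ for $i\ne l$. Hence the kernel of $z_1\ot\cdots\ot z_{p+q}$ on $A^{\ot(p+q)}$ is stable under all $\p^{(l)}$. It is zero by Lemma 2.1 i). On $U(A)$, $\chi$ is the composite of $\pi_{p,q}$ with this injective map, so $\fq=\fp_{p,q}$. \qed

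Choose a minimal prime $\fq=\fp_{p,q}$ over $\fp$ with $n=p+q$ maximal, and write $\pi=\pi_{p,q}$. Then $J\subset I_{p,q}$, and
$$\rk\chi\le n,\qquad\forall\,\chi\in Y.\eqno(4.3)$$
If $n=0$, there is no admissible configuration with $k=1$. Then $1\in\fa'$ by Lemma 4.2, and $I=I_{0,0}$. So we assume $n\ge1$.

The algebra $B=U(A)\ot U(A)$ acts on $U$ by left and right multiplication, and likewise on $P_{p,q}$ through $\pi$. We map it to $\EE_k$ by $\phi_\emptyset\ot\phi_{[k]}$. By (4.1), $\mu_k$ is $B$-linear. From now on,
$$W=\{\Theta\in B\mid(\pi\ot\pi)(\Theta)\ne0\}.$$
This set is multiplicative because $A^{\ot2n}$ is a domain. Fix $a\in A\setminus F$ and put
$$\Delta=\det\big(\la a^{i+l}\ra\ot1-1\ot\la a^{i+l}\ra\big)_{0\le i,l<2n}.$$
Up to sign, $(\pi\ot\pi)(\Delta)$ is the square of a Vandermonde determinant, so $\Delta\in W$. Similarly, the image of $\Delta$ in $\EE_n$ is, up to sign, the square of the Vandermonde determinant of the $2n$ elements $a(u_m),a(v_m)$.

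\medskip
{\bf Lemma 4.4}. {\it i) There is no admissible configuration with $k\ge2n$.

ii) Suppose that no element of $W$ vanishes at a given configuration, and that either it is admissible or $k=n$. Then $k=n$, the $2n$ points $u_m,v_m$ are distinct, and for some $S\subset[n]$ with $|S|=p$,}
$$\chi=\sum_{m\in S}u_m-\sum_{m\notin S}v_m.\eqno(4.4)$$

{\it Proof}. Consider the graph whose edges are the pairs $\{u_m,v_m\}$. For an admissible configuration it has no loops, multiple edges or cycles. So its vertices can be colored with two colors, adjacent vertices getting different colors. Hence there are signs $\e_m$ such that every vertex has a nonzero coefficient in $\sum\e_m(u_m-v_m)$. This form is a difference of two of the $\chi_S$. By (4.3) the graph has at most $2n$ vertices, and being a forest it has fewer than $2n$ edges. This proves i).

In ii) there are at most $2n$ vertices in either case. The kernels of $\chi$ and $\chi'=\chi_{[k]}$ are contained in $\fq$, hence equal to it. So both have the form (4.2). Since $\Delta$ does not vanish, $\chi-\chi'=\sum(u_m-v_m)$ has rank $2n$. Thus the vertex set is the disjoint union of $\supp\chi$ and $\supp\chi'$, and there are no loops.

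Each edge meets $\supp\chi$, since otherwise $\chi-u_m+v_m$ would have rank $n+2$. Each edge meets $\supp\chi'$, by the same argument for $\chi'+u_m-v_m$. So adding $v_m-u_m$ to $\chi$ creates exactly one new point of the support. By (4.3) it must cancel the other end of the edge. Each point of $\supp\chi$ has coefficient $0$ in $\chi'$, so it lies on exactly one edge. This gives $k=n$ and (4.4). \qed

For $S\subset[n]$ with $|S|=p$, let $\psi_S:\EE_n\to(A\ot A)^{\ot n}$ be the homomorphism which is the identity on $(A\ot A)^{\ot n}$ and satisfies
$$\psi_S\la f\ra=\sum_{m\in S}f(u_m)-\sum_{m\notin S}f(v_m).$$
It induces a map $\XX_n\to R^{\ot n}$, also denoted by $\psi_S$, with kernel $(\ker\psi_S)\XX_n$.

\medskip
{\bf Lemma 4.5}. {\it There is $\Theta_1\in W$ such that $\Theta_1x\in\fa_n\XX_n$ for every $x\in\XX_n$ killed by all $\psi_S$.}

{\it Proof}. Let $Q_0(t)=\det(t\la a^{i+l}\ra-\la a^{i+l+1}\ra)_{0\le i,l<n}\in U(A)[t]$. Then $\pi(Q_0)$ is a nonzero multiple of $\prod_i(t-a^{(i)})$. Consider an admissible configuration $(\chi,u,v)$ with $k=1$ in which $\chi$ has kernel $\fq$. By (4.3), $u$ or $v$ lies in $\supp\chi$, so $Q_0(a(u))Q_0(a(v))$ vanishes there. Apply Lemma 4.2 to the multiplicative set generated by this element and $U(A)\setminus\fq$. We get
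$$y\,Q_0(a(u))^dQ_0(a(v))^d\in\fa'$$
for some $y\notin\fq$ and $d\ge1$. Put $Q=yQ_0^{2d}=\sum Q^{(i)}t^i$. Applying the last element to $1\ot f$ gives
$$\sum_iQ^{(i)}\la a^if\ra\in\fp,\qquad\forall\,f\in A.\eqno(4.5)$$

Let $Q_1,Q_2\in B[t]$ be the copies of $Q$ with coefficients in the first and in the second factor. Their resultant $\rho$ lies in $W$, and $\rho=\alpha Q_1+\beta Q_2$ with $\alpha,\beta\in B[t]$.

Put $E=\EE_n/\fa_n$. Let $\phi,\phi':E\ot A\to E$ be the $E$-linear maps sending $f\in A$ to $\phi_\emptyset\la f\ra$ and $\phi_{[n]}\la f\ra$. By (4.5), $\phi$ kills all multiples of $Q_1(a)$, and $\phi'$ kills all multiples of $Q_2(a)$. So, with $\eta=\beta(a)Q_2(a)\in E\ot A$, we have in $E$, for all $f\in A$,
$$\rho\la f\ra=\phi(\eta f)=(\phi-\phi')(\eta f)=\sum_m\big(\eta(u_m)f(u_m)-\eta(v_m)f(v_m)\big).\eqno(4.6)$$
Also $\phi-\phi'$ kills $\eta(\rho-\eta)a^i$ for all $i$. The Vandermonde determinant of the $a(u_m),a(v_m)$ is invertible in $W^{-1}E$. Therefore $g_m=\eta(u_m)/\rho$ and $h_m=\eta(v_m)/\rho$ are idempotents of $W^{-1}E$.

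Every homomorphism $W^{-1}E\to\Omega$ is a configuration as in Lemma 4.4 ii). Comparing (4.4) with (4.6), we see that it takes the value $1$ on one of the orthogonal idempotents
$$\prod_{m\in S}g_m(1-h_m)\prod_{m\notin S}(1-g_m)h_m,\qquad|S|=p.$$
Hence these idempotents add up to $1$. Clearing finitely many denominators, we find $e_S\in E$ whose sum is the image of some $\Theta\in W$, and which satisfy
$$e_S\eta(u_m)=e_S\rho,\ \ e_S\eta(v_m)=0\ \ (m\in S),\qquad e_S\eta(u_m)=0,\ \ e_S\eta(v_m)=e_S\rho\ \ (m\notin S).$$
By (4.6), $\rho e_S$ kills $\la f\ra-\psi_S\la f\ra$ for every $f\in A$. These elements generate $\ker\psi_S$. So $\Theta_1=\rho\Theta$ has the required property. \qed

{\bf Lemma 4.6}. {\it There is $\Theta\in W$ with $\Theta I_{p,q}\subset J$.}

{\it Proof}. By Lemmas 4.2 and 4.4, the quotient $(U_k+J)/(U_{k-1}+J)$ is zero for $k\ge2n$, and is killed by an element of $W$ for every $k\ne n$. So there is $\Theta_0\in W$ with
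$$\Theta_0U\subset U_n+J,\qquad\Theta_0U_{n-1}\subset J.\eqno(4.7)$$

Call $x\in\XX_n$ symmetric if it is invariant under the permutations of the factors $R$. The action of $B$ preserves this property. Identify $P_{p,q}$ with $R^{\ot n}$ as a vector space. By (1.1), the map $\psi_{[p]}:\XX_n\to P_{p,q}$ is $B$-linear. We claim that for symmetric $x$,
$$\pi(\mu_n(\Delta x))=(-1)^qn!\,\psi_{[p]}(\Delta x).\eqno(4.8)$$
Indeed, expand $\pi(\mu_n(x))$ by (1.1). The terms in which the $n$ factors occupy distinct positions add up to $(-1)^qn!\,\psi_{[p]}(x)$. Every other term has an element of $A$ in some position $i$. It is killed by $\Delta$, because the action of $\Delta$ on $P_{p,q}$ has $\ad a^{(i)}$ as a factor. This proves (4.8).

Let $y\in I_{p,q}$. By (4.7), $\Theta_0^2y\equiv\mu_n(x)$ modulo $J$ for some symmetric $x$. Since $J\subset I_{p,q}$, (4.8) gives $\psi_{[p]}(\Delta x)=0$. By symmetry, $\psi_S(\Delta x)=0$ for all $S$. Lemma 4.5 gives $\mu_n(\Theta_1\Delta x)\in U_{n-1}+J$. By (4.7), $\Theta_0^3\Theta_1\Delta y\in J$. \qed

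{\it Proof of Theorem 4.1}. Let $Z$ be the extended centroid of the prime algebra $U/I$. The central closure of $U/I$ is the quotient of $Z\ot U$ by a prime ideal $I_Z$ with $I_Z\cap U=I$. This ideal is $j$-bounded, because a weight in $Y(I_Z)$ restricts to a weight in $Y(I)$ with the same support. By Lemma 2.1 i) we may replace $F$ by $Z$, and so assume $Z=F$.

We now use Martindale's lemma ([M]; [BMM, \S2.3]): in a prime algebra with extended centroid $F$, if $\sum x_ity_i=0$ for all $t$ in a nonzero ideal, then $\sum x_i\ot y_i=0$. Suppose $I_{p,q}\not\subset I$. The element $\Theta$ of Lemma 4.6 kills the nonzero ideal $(I_{p,q}+I)/I$. So $\Theta\in\fp\ot U(A)+U(A)\ot\fp$, which contradicts $\Theta\in W$. Therefore $I\supset I_{p,q}$.

If the inclusion were strict, Theorem 2.4 would give $c^2\in\pi(I)$ for some nonzero $c\in\pi(U(A))$. This contradicts $\fp\subset\fp_{p,q}$. So $I=I_{p,q}$. \qed

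We can now state the main result.

\medskip
{\bf Theorem 4.7}. {\it Let $R$ be of Weyl type over a field $F$ of characteristic $0$.

i) The simple $L$-modules of finite growth are exactly the tensor modules $N^\natural$, where $p,q\ge0$ and $N$ is a simple $\TT_{p,q}$-module of finite growth.

ii) The module $N^\natural$ determines $(p,q)$ and the isomorphism class of $N$. Its annihilator is $I_{p,q}$, and $\GK N^\natural=\GK N\ge(p+q)/2$.

iii) The simple modules of finite growth over the Lie algebra $L/F$ are those with $p=q$.}

{\it Proof}. The annihilator of a simple module $M$ is prime. If $\GK M<\infty$, Corollary 3.2 and Theorem 4.1 give $\Ann M=I_{p,q}$ with $p+q\le2\GK M$. This ideal determines $p+q$, as the largest size of a determinant $H(f,g)$ outside it. It also determines $p-q$, as the scalar by which $\la1\ra$ acts. Now i) and ii) follow from Theorem 2.4, and iii) from $\pi_{p,q}\la1\ra=p-q$. \qed

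{\bf Theorem 4.8}. {\it Let $E$ be an associative $F$-algebra with $\GK E<\infty$, and let $\varphi:L\to E$ be a nonzero Lie homomorphism. Suppose that the subalgebra generated by $1$ and $\varphi(L)$ is prime, as is the case if $E$ is a domain.

i) There are a unique pair $(p,q)$ and an algebra embedding $C_{p,q}\to E$ sending $\pi_{p,q}\la r\ra$ to $\varphi(r)$. Moreover $\GK E\ge(p+q)\GK R$.

ii) If $\GK E<2\GK R$, then $\varphi$ is a homomorphism or the negative of an antihomomorphism of associative algebras.}

{\it Proof}. The subalgebra in question is $U/I$ with $I$ prime, and it has finite growth as a left $U$-module. By Corollary 3.2 and Theorem 4.1, $I=I_{p,q}$. Since $\TT_{p,q}$ is simple, the map $\Phi$ in (2.4) embeds it in a matrix algebra over $C_{p,q}$. Hence $\GK C_{p,q}\ge\GK P_{p,q}=(p+q)\GK R$. This proves i). In ii) we must have $p+q=1$. \qed

{\it Example 4.9}. Let $R=A_n$ be the $n$-th Weyl algebra. Then $R^{\rm op}\cong R$ and $P_{p,q}\cong A_{n(p+q)}$. Every simple $\TT_{p,q}$-module has finite growth, and has Gelfand--Kirillov dimension at least $n(p+q)$ by Bernstein's inequality. So the simple $L$-modules of finite growth correspond to all simple $S_p\times S_q$-equivariant $A_{n(p+q)}$-modules. For instance, the bimodule $N=R$ gives the adjoint module $N^\natural=L/F$.

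A nontrivial simple $L$-module of Gelfand--Kirillov dimension less than $2n$ has $p+q=1$. It is therefore a left $A_n$-module, or a right $A_n$-module with the action multiplied by $-1$. For $n=1$ these modules were classified by Block [Bl]. The same argument for differential operators on the $n$-dimensional torus shows that nontrivial simple uniformly bounded modules come from the associative algebra, as found in [Su]. Finally, by Theorem 4.8, every nonzero Lie homomorphism $A_n\to A_m$ with $m<2n$ is a homomorphism or the negative of an antihomomorphism. The map $\pi_{1,1}$ shows that this fails for $m=2n$.

\vskip 16pt
{\small
\centerline{\bf References}
\begin{description}
\item[{[B]}] V. Bavula, Filter dimension of algebras and modules, a simplicity criterion of generalized Weyl algebras, {\it Comm. Algebra}, {\bf24} (1996), 1971--1992.
\item[{[BF]}] Y. Billig, V. Futorny, Classification of irreducible representations of Lie algebra of vector fields on a torus, {\it J. Reine Angew. Math.}, {\bf720} (2016), 199--216.
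\item[{[Bl]}] R.E. Block, The irreducible representations of the Lie algebra ${\rm sl}(2)$ and of the Weyl algebra, {\it Adv. Math.}, {\bf39} (1981), 69--110.
\item[{[BMM]}] K.I. Beidar, W.S. Martindale III, A.V. Mikhalev, {\it Rings with Generalized Identities}, Marcel Dekker, 1996.
\item[{[Br]}] M. Bre\v sar, Commuting traces of biadditive mappings, commutativity-preserving mappings and Lie mappings, {\it Trans. Amer. Math. Soc.}, {\bf335} (1993), 525--546.
\item[{[BS]}] R. Biswal, S.J. Sierra, Ideals in enveloping algebras of affine Kac--Moody algebras, arXiv:2112.08334.
\item[{[D]}] J. Dixmier, {\it Enveloping Algebras}, Amer. Math. Soc., 1996.
\item[{[DGLX]}] M. Dilxat, S. Gao, D. Liu, L. Xia, $U(\mathfrak h)$-free modules over the Lie algebras of differential operators, arXiv:2212.02106.
\item[{[KL]}] G.R. Krause, T.H. Lenagan, {\it Growth of Algebras and Gelfand--Kirillov Dimension}, revised edition, Amer. Math. Soc., 2000.
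\item[{[KR]}] V.G. Kac, A. Radul, Quasifinite highest weight modules over the Lie algebra of differential operators on the circle, {\it Comm. Math. Phys.}, {\bf157} (1993), 429--457.
\item[{[M]}] W.S. Martindale III, Prime rings satisfying a generalized polynomial identity, {\it J. Algebra}, {\bf12} (1969), 576--584.
\item[{[Mo]}] S. Montgomery, {\it Fixed Rings of Finite Automorphism Groups of Associative Rings}, Lecture Notes in Math. {\bf818}, Springer, 1980.
\item[{[PP]}] I. Penkov, A. Petukhov, Primitive ideals of $U({\rm sl}(\infty))$, {\it Bull. London Math. Soc.}, {\bf50} (2018), 435--448.
\item[{[St]}] J.R. Stembridge, A characterization of supersymmetric polynomials, {\it J. Algebra}, {\bf95} (1985), 439--444.
\item[{[Su]}] Y. Su, Classification of quasifinite modules over the Lie algebras of Weyl type, {\it Adv. Math.}, {\bf174} (2003), 57--68.
\item[{[SZ]}] Y. Su, K. Zhao, Simple algebras of Weyl type, {\it Science in China A}, {\bf44} (2001), 419--426.
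\item[{[SZZ]}] Y. Su, K. Zhao, L. Zhu, Simple Lie color algebras of Weyl type, {\it Israel J. Math.}, {\bf137} (2003), 109--123.
\item[{[Z]}] K. Zhao, Simple algebras of Weyl type, II, {\it Proc. Amer. Math. Soc.}, {\bf130} (2002), 1323--1332.
\end{description}}

\end{document}
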